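\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}{\mathbf{r}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sspan}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title[Eight-node Hood-Taylor elements]{Eight-node Hood-Taylor elements are\\
inf-sup stable on convex quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The original Hood-Taylor element for the Stokes equations combines eight-node
serendipity velocities with continuous bilinear pressures. Its $\inf$-$\sup$
stability is classical for rectangles. This paper proves it for
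{\em unstructured shape-regular meshes of convex quadrilaterals}, with no
closeness to parallelograms. The result covers all sufficiently fine
quasi-uniform meshes. Without quasi-uniformity, it covers every mesh in which
each cell lies near an edge between two interior vertices of valence at most
four. A single such edge excludes spurious pressures in the entire mesh,
{\em for all positions of the vertices}. The number four cannot be replaced by
five.
\end{abstract}

\maketitle

{\bf AMS.} 65N30, 65N12, 76D07

\section{Introduction}
The quadrilateral element of Hood and Taylor \cite{HT74,TH73} has eight velocity
nodes (vertices and edge midpoints) and four pressure nodes (vertices). It remains
a common choice for incompressible flow and for consolidation problems. The
stability theory has concentrated on its relatives. Triangles are treated in
\cite{BP79,Ver84} and, for higher degrees, in \cite{Boffi94,BF91}. If a ninth
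velocity node is added in the interior of each cell, stability holds on general
convex quadrilaterals \cite{Ste90}; see \cite{Zul22} for a recent account of this
tensor-product family.

The proofs for nine nodes start with the interior bubble, which makes the
gradient of a spurious pressure vanish at the centre of each cell. The eight-node
element has no such bubble. The closest earlier result for it is due to Stenberg
\cite{Ste84}, who treats {\em rectangular} meshes with a macro-element of six
cells. To the best of our knowledge, the stability of the original element on
general convex quadrilaterals has remained open.
Theorems~\ref{thm1} and~\ref{thm2} establish it under a condition on the
connectivity alone, and show that fine quasi-uniform meshes satisfy this
condition automatically.

The method comes from the solution of the Crouzeix-Falk conjecture by Carstensen
and Sauter \cite{CS22}. They express the spurious pressures on the patch of an
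interior vertex as the kernel of a cyclic system with geometric coefficients.
Diagonal dominance and convexity then determine that kernel for all geometries at
once, and a lemma from \cite{CF89} transports the conclusion across edges.

The new difficulty is that one patch does {\em not} suffice here: every patch of
parallelograms carries a spurious pressure. We therefore use the cyclic system to
derive strict inequalities for the vertex values of such a pressure, and show
that the inequalities from two overlapping patches contradict each other. A count
of angles proves that suitable pairs of patches exist.

\medskip

Section~2 states the two theorems. Section~3 replaces the Stokes integrals by
point values, and Section~4 assembles them into the cyclic system. Section~5
contains the central argument for two patches; it rests on two sign lemmas that
are proved in Section~6. Section~7 derives the theorems and ends with
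counterexamples and with the case that remains undecided.

\section{Setting}
Let $\T$ be a regular partition (without hanging nodes) of a bounded polygonal
Lipschitz domain $\Omega\subset\R^2$ into closed convex quadrilaterals, called
cells. A cell $K$ of diameter $h_K$ is the image of $\hat K=[0,1]^2$ under an
orientation-preserving bilinear map $F_K$. Shape regularity with a constant
$\varepsilon>0$ means
\begin{equation}\label{shape}
\det DF_K\ge\varepsilon h_K^2\quad\text{in }\hat K\text{ for all }K\in\T .
\end{equation}
Then $K$ has area at least $\varepsilon h_K^2$, its edges have length at least
$\varepsilon h_K$, and its angles lie in $[\varepsilon,\pi-\varepsilon]$. The
{\em valence} $m(z)$ of an interior vertex $z$ is the number of cells that
contain $z$, so $3\le m(z)\le 2\pi/\varepsilon$.

With the reference coordinates $(x,y)$, set
\[
\mathbb{Q}_1:=\sspan\{1,x,y,xy\},\qquad
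\mathbb{S}_2:=\mathbb{Q}_1\oplus\sspan\{x^2,y^2,x^2y,xy^2\}.
\]
The eight-node Hood-Taylor pair consists of
\begin{align*}
V_h&:=\{v\in H^1_0(\Omega;\R^2): v\circ F_K\in\mathbb{S}_2\times\mathbb{S}_2
\text{ for all }K\in\T\},\\
Q_h&:=\{q\in C(\overline\Omega): q\circ F_K\in\mathbb{Q}_1
\text{ for all }K\in\T\}.
\end{align*}
Let $\|\bullet\|$ be the norm in $L^2(\Omega)$ and let $L^2_0(\Omega)$ be the
subspace of functions with integral zero. The quantity of interest is
\[
\beta(\T):=\inf_{0\ne q\in Q_h\cap L^2_0(\Omega)}\ \sup_{0\ne v\in V_h}
\frac{\int_\Omega q\ddiv v}{\|q\|\,\|\nabla v\|}.
\]
The corresponding constant $\beta_\Omega$ of the pair
$H^1_0(\Omega;\R^2)\times L^2_0(\Omega)$ is positive \cite{GR86}.

\begin{definition}[anchors and admissible meshes]\label{defadm}
A cell is an {\em anchor} if two of its vertices $z\ne z'$ are interior vertices
and either
\begin{itemize}
\item[(A1)] $z$ and $z'$ are joined by an edge and $m(z),m(z')\le4$, or
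\item[(A2)] $z$ and $z'$ are opposite in the cell and $m(z)=m(z')=3$.
\end{itemize}
The class $\TT(\varepsilon,M)$ consists of all meshes with \eqref{shape} in which
an anchor can be reached from every cell in at most $M$ steps across interior
edges.
\end{definition}

Whether a cell is an anchor does not depend on the positions of the vertices.

\begin{theorem}\label{thm1}
For all $\varepsilon>0$ and $M\ge0$ there is a constant $c(\varepsilon,M)>0$ with
\[
\beta(\T)\ge c(\varepsilon,M)\,\beta_\Omega
\quad\text{for all }\T\in\TT(\varepsilon,M).
\]
In particular, $\beta(\T)>0$ for every mesh of strictly convex quadrilaterals
with at least one anchor.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\T$ satisfy \eqref{shape}.
\begin{itemize}
\item[(a)] $\T\in\TT(\varepsilon,1)$ if $\T$ has the connectivity of one of the
following meshes:
\begin{itemize}
\item an $n_1\times n_2$ grid with $n_1\ge2$ and $n_2\ge3$;
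\item a mesh of at least two quadrilaterals, each split into four;
\item a mesh of at least two triangles, each split into three quadrilaterals.
\end{itemize}
\item[(b)] For every $\varrho>0$ there are $M$ and $h_0>0$, which depend only on
$\varepsilon$, $\varrho$, and $\Omega$, such that $\T\in\TT(\varepsilon,M)$
whenever $\varrho h\le h_K\le h\le h_0$ for all $K\in\T$.
\end{itemize}
\end{theorem}

Part (a) allows any grading compatible with \eqref{shape}, and part (b) allows
any connectivity. In both cases the Stokes discretization is quasi-optimal. The
rates of best approximation are a separate matter, since mapped serendipity
spaces may lose an order on distorted meshes \cite{ABF02}.

Below, $A\lesssim B$ means $A\le CB$ with a constant $C$ that depends only on
$\varepsilon$ and $M$. For $a,b\in\R^2$ we write $a\times b:=a_1b_2-a_2b_1$ and
$a^\perp:=(a_2,-a_1)$.

\section{Reduction to point values}
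Let $\N$ be the set of all interior edges and all interior vertices. The
following choice of a function $\psi_\nu$ for each $\nu\in\N$ turns the Stokes
integrals into point evaluations.

For an interior edge $E$ and an adjacent cell $K$, choose $F_K$ such that $E$ is
the image of $\{y=0\}$. For an interior vertex $z$ and a cell $K\ni z$, choose
$F_K$ such that $F_K(0,0)=z$. Define
\begin{equation}\label{basis}
\begin{split}
\psi_E\circ F_K&:=x(1-x)(1-y),\\
\psi_z\circ F_K&:=(1-x)(1-y)(5-6x-6y),
\end{split}
\end{equation}
and extend these functions by zero. If $\varphi_z$ is the bilinear hat function
of $z$, then $\psi_z=5\varphi_z-6\sum_{E\ni z}\psi_E$. Hence
$(\psi_\nu:\nu\in\N)$ is a basis for each component of $V_h$.

The {\em residuals} of a pressure $q\in Q_h$ are the vectors
\[
\res(\nu):=\int_\Omega\psi_\nu\nabla q\in\R^2\qquad(\nu\in\N).
\]
All of them vanish if and only if $q$ is orthogonal to $\ddiv V_h$. With
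$\hat q:=q\circ F_K$, set
\[
G_K:=\partial_x\hat q\;\partial_yF_K-\partial_y\hat q\;\partial_xF_K
:\hat K\to\R^2 .
\]

\begin{lemma}\label{lempoint}
The function $G_K$ is affine. With the parametrizations from \eqref{basis},
\[
\res(E)=\frac1{12}\sum_{K\supset E}G_K(\tfrac12,\tfrac13)^\perp
\quad\text{and}\quad
\res(z)=\frac14\sum_{K\ni z}G_K(0,0)^\perp .
\]
\end{lemma}

\begin{proof}
The chain rule gives $(\det DF_K)\,(\nabla q)\circ F_K=G_K^\perp$. Both products
in the definition of $G_K$ are bilinear, and both have the coefficient
$\partial_{xy}\hat q\,\partial_{xy}F_K$ in front of $xy$. So $G_K$ is affine. The
integrals of the two polynomials in \eqref{basis} against $1,x,y$ over $\hat K$
are $\frac1{12},\frac1{24},\frac1{36}$ and $\frac14,0,0$, respectively.
\end{proof}

A first consequence is the transport of information across an edge. Abbreviate
$\osc_Kq:=\max_Kq-\min_Kq$ and $\eta(K):=h_K\osc_Kq$.

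\begin{lemma}\label{lemcont}
If the cells $K$ and $K'$ share the edge $E$, then
\[
\eta(K')\lesssim\eta(K)+|\res(E)|.
\]
In particular, if $\res(E)=0$ and $q$ is constant on $K$, then $q$ is constant on
$K'$.
\end{lemma}

\begin{proof}
Since $|G_K|\lesssim\eta(K)$, Lemma~\ref{lempoint} shows
$|G_{K'}(\frac12,\frac13)|\lesssim\eta(K)+|\res(E)|$. Write
$q\circ F_{K'}=c_0+c_1x+c_2y+c_3xy$. The columns of $DF_{K'}$ have length at most
$h_{K'}$, so \eqref{shape} implies
\[
h_{K'}\bigl(|c_1+c_3/3|+|c_2+c_3/2|\bigr)\lesssim|G_{K'}(\tfrac12,\tfrac13)| .
\]
The number $c_1$ is the increment of $q$ along $E$, whence
$h_{K'}|c_1|\lesssim\eta(K)$. These bounds control $h_{K'}(|c_1|+|c_2|+|c_3|)$.
\end{proof}

\section{The cyclic system on an interior patch}
Let $z$ be an interior vertex of valence $m$ and let $\omega(z)$ be the union of
the cells $K_1,\dots,K_m$ around it. All indices are taken modulo $m$. Place the
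origin at $z$ and denote the vertices of $K_j$, in counterclockwise order, by
\[
z=0,\quad P_j,\quad D_j,\quad P_{j+1}.
\]
Thus $D_j$ is opposite to $z$, and the segment $E_j$ from $z$ to $P_j$ separates
$K_{j-1}$ from $K_j$. The geometry enters through
\begin{equation}\label{AB}
A_j:=P_j\times P_{j+1}>0,\qquad
B_j:=P_j\times D_j+D_{j-1}\times P_j>0 .
\end{equation}
Each of these three cross products is a Jacobian determinant at a corner of a
cell. Up to a constant, the pressure on $\omega(z)$ is described by the $2m$
numbers
\[
a_j:=q(P_j)-q(z),\qquad f_j:=q(D_j)-q(z).
\]
We call $q$ {\em balanced at} $z$ if $\res(z)=\res(E_1)=\dots=\res(E_m)=0$.

\begin{lemma}\label{lemsystem}
The pressure $q$ is balanced at $z$ if and only if
\begin{equation}\label{V}
\sum_{j=1}^m a_j\,(P_{j+1}-P_{j-1})=0
\end{equation}
and, for $j=1,\dots,m$,
\begin{equation}\label{E}
\begin{split}
0={}&(a_j+2f_j)P_{j+1}-(a_j+2f_{j-1})P_{j-1}\\
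&+(a_{j-1}-a_{j+1}+3f_{j-1}-3f_j)P_j\\
&+(3a_j-2a_{j+1})D_j-(3a_j-2a_{j-1})D_{j-1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $K_j$ by $x(1-y)P_j+(1-x)yP_{j+1}+xyD_j$. The affine function
$G_j:=G_{K_j}$ has the values
\begin{gather*}
G_j(0,0)=a_jP_{j+1}-a_{j+1}P_j,\\
G_j(1,0)=a_jD_j-f_jP_j,\qquad G_j(0,1)=f_jP_{j+1}-a_{j+1}D_j .
\end{gather*}
The sum of all $G_j(0,0)$ is the left-hand side of \eqref{V}. The edge $E_j$
corresponds to $\{y=0\}$ in $K_j$ and to $\{x=0\}$ in $K_{j-1}$. By
Lemma~\ref{lempoint}, $\res(E_j)$ vanishes if and only if the sum of
\begin{align*}
6\,G_j(\tfrac12,\tfrac13)&=G_j(0,0)+3G_j(1,0)+2G_j(0,1),\\
6\,G_{j-1}(\tfrac13,\tfrac12)&=G_{j-1}(0,0)+2G_{j-1}(1,0)+3G_{j-1}(0,1)
\end{align*}
does. This sum is the right-hand side of \eqref{E}.
\end{proof}

For small valence, the solutions of \eqref{V} do not depend on the geometry. This
is the purpose of the particular vertex function in \eqref{basis}.

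\begin{lemma}\label{lemsmall}
If $m\le4$ and $q$ is balanced at $z$, then $a_{j-1}=a_{j+1}$ for all $j$. For
$m=3$ this means $a_1=a_2=a_3$.
\end{lemma}

\begin{proof}
For $m=3$ and for $m=4$, equation \eqref{V} reads
\[
(a_1-a_3)(P_2-P_m)+(a_2-a_m)(P_3-P_1)=0 .
\]
The two vectors are linearly independent, because
$(P_2-P_m)\times(P_3-P_1)=A_1+\dots+A_m>0$.
\end{proof}

In the situation of Lemma~\ref{lemsmall}, the system \eqref{E} simplifies to
\begin{equation}\label{Es}
\begin{split}
0={}&(a_j+2f_j)P_{j+1}-(a_j+2f_{j-1})P_{j-1}+3(f_{j-1}-f_j)P_j\\
&+(3a_j-2a_{j+1})(D_j-D_{j-1}).
\end{split}
\end{equation}
The cross product of $P_j$ with \eqref{Es} gives scalar equations with the
positive weights \eqref{AB},
\begin{equation}\label{T}
T_j:=A_j(a_j+2f_j)+A_{j-1}(a_j+2f_{j-1})+B_j(3a_j-2a_{j+1})=0 .
\end{equation}

\section{The kernel at an anchor is one-dimensional}
A balanced pressure need not be constant on a single patch. The {\em first step}
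restricts the vertex values of a non-constant one. The two lemmas are proved in
Section~\ref{secsigns}.

\begin{lemma}[valence three]\label{lem3}
Let $q$ be balanced at $z$ and non-constant on $\omega(z)$, and let $m=3$. Then
$a_1\ne0$ and
\[
f_j/a_1<-2/5\quad\text{for }j=1,2,3.
\]
\end{lemma}

\begin{lemma}[valence four]\label{lem4}
Let $q$ be balanced at $z$ and non-constant on $\omega(z)$, and let $m=4$ and
$f_1=f_4$. Then $a_1\ne0$ and
\[
a_2/a_1<3/2,\qquad f_1/a_1<-1/2 .
\]
\end{lemma}

The {\em second step} compares these inequalities at two vertices.

\begin{proposition}\label{propanchor}
Let $z$ and $z'$ satisfy {\rm(A1)} or {\rm(A2)}. If $q$ is balanced at $z$ and at
$z'$, then $q$ is constant on $\omega(z)\cup\omega(z')$.
\end{proposition}

\begin{proof}
The two patches share a cell. If $q$ is constant on one of them,
Lemma~\ref{lemcont} proves the assertion. So assume that $q$ is non-constant on
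both. Primes mark the quantities that belong to $z'$.

\medskip
{\em First case: {\rm(A2)}.} Enumerate the cells such that $z'=D_1$. By
Lemma~\ref{lem3} we may scale $q$ to $a_1=1$, and then $f_1<0$. Take the common
cell as the first cell at $z'$ as well. Then $a_1'=1-f_1>0$ and $f_1'=-f_1>0$.
This contradicts Lemma~\ref{lem3} at $z'$.

\medskip
{\em Second case: {\rm(A1)} with a vertex of valence three.} We may suppose
$m(z')=3$ and $z'=P_1$. The neighbours of $z'$ are $z$, $D_m$, and $D_1$.
Lemma~\ref{lemsmall} at $z'$ shows that $q$ has the same value at all three, that
is, $f_1=f_m=0$. This contradicts Lemma~\ref{lem3} at $z$ if $m=3$, and
Lemma~\ref{lem4} at $z$ if $m=4$.

\medskip
{\em Third case: {\rm(A1)} with $m(z)=m(z')=4$.} Enumerate such that $P_1=z'$ and
$P_1'=z$. The second and fourth neighbours of $z'$ are $D_4$ and $D_1$. The
vertices opposite to $z'$ in the two common cells are $P_4$ and $P_2$. Hence
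Lemma~\ref{lemsmall} at $z'$ gives $f_1=f_4$, and Lemma~\ref{lemsmall} at $z$
gives $f_1'=f_4'$. So Lemma~\ref{lem4} applies at both vertices. At $z$ it allows
the scaling $a_1=1$ and shows $f_1<-1/2$. Then $a_1'=-1$ and $a_2'=f_1-1$ satisfy
\[
a_2'/a_1'=1-f_1>3/2,
\]
in contradiction to Lemma~\ref{lem4} at $z'$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem3} and~\ref{lem4}}\label{secsigns}
\subsection*{Valence three}
Lemma~\ref{lemsmall} gives $a_1=a_2=a_3=:a$. The numbers
$\lambda_j:=A_{j+1}/(A_1+A_2+A_3)$ are positive, add up to one, and satisfy
\[
\lambda_1P_1+\lambda_2P_2+\lambda_3P_3=0 .
\]
Up to a factor, this is the only linear relation between $P_1,P_2,P_3$. Write
$D_j=u_jP_j+v_jP_{j+1}$ with $u_j,v_j>0$ and set
\[
s_j:=u_j+v_j,\qquad \xi_j:=a\,s_j-f_j .
\]
Then \eqref{Es} is a linear relation between $P_{j-1},P_j,P_{j+1}$ with the
respective coefficients
\[
-a(1+u_{j-1})-2f_{j-1},\quad
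a(u_j-v_{j-1})+3(f_{j-1}-f_j),\quad
a(1+v_j)+2f_j .
\]
Their sum is $\xi_j-\xi_{j-1}$. They are therefore equal to
$(\xi_j-\xi_{j-1})(\lambda_{j-1},\lambda_j,\lambda_{j+1})$. The third coefficient
for the index $j$ and the first one for the index $j+1$ give
\[
a(1+v_j)+2f_j=\lambda_{j+1}(\xi_j-\xi_{j-1}),\qquad
a(1+u_j)+2f_j=\lambda_j(\xi_j-\xi_{j+1}).
\]
Add these identities and substitute $f_j=as_j-\xi_j$. The result is the cyclic
system
\begin{equation}\label{dominant}
4\xi_j+\lambda_{j+1}(\xi_j-\xi_{j-1})+\lambda_j(\xi_j-\xi_{j+1})=a\,(2+5s_j)
\quad(j=1,2,3)
\end{equation}
with a strictly diagonally dominant matrix. If $a=0$, all $\xi_j$ and all $f_j$
vanish, and $q$ is constant on $\omega(z)$. So $a\ne0$, and we scale to $a=1$.

Equation \eqref{dominant} at an index with minimal $\xi_j$ shows that this
minimum is positive. Since $\lambda_j+\lambda_{j+1}<1$, the left-hand side of
\eqref{dominant} is then smaller than $5\xi_j$ for every $j$. Thus
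$\xi_j>s_j+2/5$, which means $f_j<-2/5$. \qed

\subsection*{Valence four}
Abbreviate $a:=a_1=a_3$, $b:=a_2=a_4$, and $f:=f_1=f_4$.

\medskip
{\em Claim 1: $a\ne0$.} All $f_j$ cancel in $T_1-T_2+T_3-T_4=0$. With
$A:=A_1+\dots+A_4$, $B':=B_1+B_3$, and $B'':=B_2+B_4$, this equation reads
\[
a\,(A+3B'+2B'')=b\,(A+2B'+3B'').
\]
So $a=0$ implies $b=0$. Then $T_1=0$ gives $f=0$, and $T_2=T_4=0$ gives
$f_2=f_3=0$. This is impossible for a non-constant $q$. From now on, scale $q$ to
$a=1$.

\medskip
{\em Claim 2: $\max\{f_2,f_3\}\ge f$.} Set
\begin{gather*}
X:=(f_4-f_1)P_1+(f_2-f_3)P_3,\qquad Y:=(f_1-f_2)P_2+(f_3-f_4)P_4,\\
Z:=D_1-D_2+D_3-D_4 .
\end{gather*}
The sums of the equations \eqref{Es} over $j=1,3$ and over $j=2,4$ are
\[
3X+2Y+(3-2b)Z=0\quad\text{and}\quad 2X+3Y-(3b-2)Z=0 .
\]
Multiply the first by $3b-2$ and the second by $3-2b$, and add. This eliminates
$Z$ and leaves $5(bX+Y)=0$. The vector $X$ is a multiple of $P_3$ because
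$f_1=f_4$. Consequently
\[
0=Y\times P_3=A_2(f-f_2)+A_3(f-f_3),
\]
and $f$ is a convex combination of $f_2$ and $f_3$.

\medskip
{\em Claim 3: $b<3/2$ and $f<-1/2$.} The equation $T_1=0$ reads
\begin{equation}\label{T1}
(A_1+A_4)(1+2f)=B_1(2b-3).
\end{equation}
Assume $b\ge3/2$. Then \eqref{T1} gives $1+2f\ge0$, whence $b+2f>0$. By Claim~2,
all three terms are positive in at least one of the sums
\begin{align*}
T_2&=A_2(b+2f_2)+A_1(b+2f)+B_2(3b-2),\\
T_4&=A_4(b+2f)+A_3(b+2f_3)+B_4(3b-2).
\end{align*}
This contradicts \eqref{T}. Hence $b<3/2$, and \eqref{T1} shows $f<-1/2$. \qed

\section{Conclusion of the proofs of Theorems~\ref{thm1} and~\ref{thm2}}
\subsection*{The macro-element estimate}
Let $K$ be an anchor with the distinguished vertices $z$ and $z'$. Let
$\N(K)\subset\N$ consist of $z$, $z'$, and all edges that end in one of them. The
compactness argument of \cite{Ste84} turns Proposition~\ref{propanchor} into
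\begin{equation}\label{macro}
\eta(K)\lesssim\sum_{\nu\in\N(K)}|\res(\nu)| .
\end{equation}

Indeed, both sides scale in the same way under dilations, so let $z=0$ and
$h_K=1$. The two patches contain at most six cells. They overlap in exactly two
cells in case (A1) and in exactly one cell in case (A2), because the cells are
convex. This leaves four combinatorial types.

Fix one type and label its vertices; outer vertices that happen to coincide in
$\T$ keep separate labels. The coordinates of the vertices range over a compact
set, on which every cell satisfies \eqref{shape} and has a diameter between two
positive constants that depend only on $\varepsilon$. Consider the linear map
from the vertex values of $q$, normalized by $q(z)=0$, to
$(\res(\nu):\nu\in\N(K))$. It depends continuously on the coordinates. The proof
of Proposition~\ref{propanchor} uses only the incidences of the labelled cells
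and the positivity of their Jacobians. So the map is injective at every point of
the compact set, and its smallest singular value has a positive minimum there.
This proves \eqref{macro}.

\subsection*{Proof of Theorem~\ref{thm1}}
Let $q\in Q_h\cap L^2_0(\Omega)$ and let $S$ be the supremum of
$\int_\Omega q\ddiv v/\|\nabla v\|$ over $0\ne v\in V_h$.

Connect a cell $K$ to an anchor in at most $M$ steps. Lemma~\ref{lemcont} along
this path and \eqref{macro} at its end bound $\eta(K)$ by the residuals at edges
and vertices of cells within $M+1$ steps of $K$. The number of those residuals is
bounded in terms of $M$, and each residual occurs for a bounded number of cells.
Since $\|\nabla q\|_{L^2(K)}\lesssim\osc_Kq$, the sum over all cells gives
\[
\sum_{K\in\T}h_K^2\|\nabla q\|_{L^2(K)}^2\lesssim\sum_{K\in\T}\eta(K)^2
\lesssim\sum_{\nu\in\N}|\res(\nu)|^2=:R^2 .
\]
The velocity $v:=-\sum_{\nu\in\N}\psi_\nu\res(\nu)\in V_h$ satisfies
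$\int_\Omega q\ddiv v=R^2$. At most eight of the $\psi_\nu$ are non-zero on a
cell $K$, and $\|\nabla\psi_\nu\|_{L^2(K)}\lesssim1$. Hence
$\|\nabla v\|\lesssim R$, and so $R\lesssim S$. Altogether,
\begin{equation}\label{weak}
\sum_{K\in\T}h_K^2\|\nabla q\|_{L^2(K)}^2\lesssim S^2 .
\end{equation}

The passage to the $L^2$ norm is Verf\"urth's argument \cite{Ver84}. Choose
$u\in H^1_0(\Omega;\R^2)$ with $\ddiv u=q$ and
$\beta_\Omega\|\nabla u\|\le\|q\|$. Quasi-interpolation on shape-regular convex
quadrilaterals \cite{BG98} provides a piecewise mapped bilinear function
$u_h\in V_h$ with
\[
\|\nabla u_h\|^2+\sum_{K\in\T}h_K^{-2}\|u-u_h\|^2_{L^2(K)}
\lesssim\|\nabla u\|^2 .
\]
An integration by parts and \eqref{weak} lead to
\[
\|q\|^2=\int_\Omega q\ddiv u_h-\int_\Omega\nabla q\cdot(u-u_h)
\lesssim S\,\|\nabla u\|\le S\,\|q\|/\beta_\Omega .
\]
This is the asserted bound. The cells of a mesh of $\Omega$ are connected across
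edges, so a mesh of strictly convex cells with one anchor belongs to
$\TT(\varepsilon,M)$ for some $\varepsilon$ and $M$. \qed

\subsection*{Proof of Theorem~\ref{thm2}(a)}
In the grid, every cell other than the four corner cells satisfies (A1), and each
corner cell has such a neighbour.

In the two subdivided meshes, every coarse cell has an interior edge. The new
vertex on that edge has valence four. It is joined to the new vertex inside the
coarse cell, which has valence four or three. The two fine cells along this
connection are anchors, and each of the other fine cells in the coarse cell
shares an edge with one of them. \qed

\subsection*{Proof of Theorem~\ref{thm2}(b)}
A region without anchors has negative combinatorial curvature and therefore grows
exponentially. This principle is well known for planar graphs \cite{Hig01}; the
version needed here has a short proof. Given a cell $K^*$, let $\K_0:=\{K^*\}$
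and let $\K_n$ be the set of all cells that have a vertex in common with a cell
of $\K_{n-1}$.

\begin{lemma}\label{lemgrowth}
If no cell in $\K_N$ is an anchor or has a vertex on $\partial\Omega$, then
$\#\K_N\ge(60/59)^N$.
\end{lemma}

\begin{proof}
In a cell $K\in\K_N$, no two adjacent vertices have valence at most four, and at
most one vertex has valence three. So the reciprocals of the four valences add up
to at most $\frac13+\frac15+\frac14+\frac15=\frac{59}{60}$. The four angles
$\theta(K,z)$ add up to $2\pi$. For $1\le n\le N$ it follows that
\[
\frac{\#\K_n}{60}\le\sum_{K\in\K_n}\ \sum_{z\text{ vertex of }K}
\Bigl(\frac{\theta(K,z)}{2\pi}-\frac1{m(z)}\Bigr).
\]
If $z$ is a vertex of a cell in $\K_{n-1}$, then all cells around $z$ belong to
$\K_n$, and the terms with this $z$ add up to zero. The remaining terms stem from
cells in $\K_n\setminus\K_{n-1}$, and each such cell contributes at most one.
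Thus $\#\K_n/60\le\#\K_n-\#\K_{n-1}$.
\end{proof}

Fix $N$ with $(60/59)^N>\pi(N+1)^2/(\varepsilon\varrho^2)$. The Lipschitz domain
$\Omega$ satisfies a uniform cone condition. Hence there are $C,r_0>0$ such that,
for all $p\in\Omega$ and $0<r\le r_0$, some open disc $B(p^*,r)$ with
$|p-p^*|\le Cr$ has the property that the convex hull of $\{p\}\cup B(p^*,r)$
lies in $\Omega$. Set $h_0:=r_0/(N+2)$ and $r:=(N+2)h$.

Let $p$ be an interior point of an arbitrary cell $K$, and let $K^*$ be a cell
that contains $p^*$. All cells of $\K_N$ lie within distance $(N+1)h$ of $p^*$
and hence inside $\Omega$. Each has area at least $\varepsilon\varrho^2h^2$, so
$\#\K_N\le\pi(N+1)^2/(\varepsilon\varrho^2)$. By Lemma~\ref{lemgrowth}, $\K_N$
contains an anchor.

Join $p$ to an interior point of this anchor by a segment that avoids all
vertices. The segment lies in $\Omega$, and the cells along it form a path across
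interior edges. They are contained in the disc of radius $(C+2)r$ around $p$.
Their number is therefore at most
$M:=\pi(C+2)^2(N+2)^2/(\varepsilon\varrho^2)$. \qed

\subsection*{One interior vertex does not suffice}
Let all cells around $z$ be parallelograms, so that $D_j=P_j+P_{j+1}$. Then
\begin{equation}\label{paramode}
a_1=\dots=a_m=a,\qquad f_1=\dots=f_m=-a
\end{equation}
solves \eqref{V} and \eqref{E} for every $a\in\R$ and every valence $m$. The mesh
that consists of this patch alone has $\beta(\T)=0$.

\subsection*{Valence five does not suffice}
The bound four in (A1) cannot be raised, even at one of the two vertices.

\begin{proposition}
For every $n\ge3$ there is a mesh of strictly convex quadrilaterals with
$\beta(\T)=0$, in which every cell has an interior vertex and an edge joins two
interior vertices of valences $5$ and $n$.
\end{proposition}

\begin{proof}
Let $z=0$, $q(z)=0$, $m=5$, and
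\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
P_j&(6,0)&(2,1)&(-2,2)&(-2,-2)&(2,-1)\\
D_j&(8,1)&(1,2)&(-20,0)&(1,-2)&(8,-1)\\
a_j&6&12&10&10&12\\
f_j&0&-28&-15&-28&0
\end{array}
\]
The configuration is symmetric about the horizontal axis. The cells are strictly
convex, since $D_1=P_1+P_2$, $D_2=P_2+P_3/2$, and $D_3=5P_3+5P_4$. Equation
\eqref{V} reduces to $2(P_3-P_4)-4(P_2-P_5)=0$. The equations \eqref{E} for
$j=1,2,3$ read
\begin{align*}
6P_2-6P_5-6D_1+6D_5&=0,\\
-44P_3-12P_1+80P_2+16D_2-24D_1&=0,\\
-20P_4+46P_2-37P_3+10D_3-6D_2&=0 .
\end{align*}
All four identities hold, and the cases $j=4,5$ follow by symmetry. So $q$ is
balanced at $z$.

Fill the remaining angle at $z':=P_1$, between the edges to $D_5$ and to $D_1$,
with $n-2$ parallelograms. Assign the value $0$ to the new neighbours of $z'$ and
the value $12$ to the new vertices opposite to $z'$. All $n$ cells around $z'$
are parallelograms, and $q$ has the form \eqref{paramode} with $a=-6$ on
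$\omega(z')$. So $q$ is also balanced at $z'$. There are no further interior
vertices or edges, whence the non-constant function $q$ is orthogonal to
$\ddiv V_h$.
\end{proof}

\subsection*{Limits of the result}
This paper does not decide whether shape regularity alone gives a uniform bound
on meshes with arbitrarily large interior regions that contain no anchor. By
Lemma~\ref{lemgrowth}, the number of cells in such a region grows exponentially
from layer to layer. By Theorem~\ref{thm2}(a), one uniform refinement removes
these regions.

The restriction to two dimensions is essential, as the following elementary
observation shows. Consider the 20-node brick with continuous trilinear pressures
on a tensor-product mesh of a box, with at least two cells in each direction. For
$i=1,2,3$, choose a continuous piecewise linear function $q_i\ne0$ of the $i$-th
coordinate that is orthogonal to all interior hat functions. Each velocity
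component is spanned by products $w_1w_2w_3$ of univariate functions, at least
two of which are interior hat functions. The integral of $w_1w_2w_3$ against
$\partial_i(q_1q_2q_3)$ therefore contains a factor $\int w_jq_j=0$ with $j\ne i$.
So $q_1q_2q_3$ is a spurious pressure on every such mesh.

\begin{thebibliography}{99}

\bibitem{ABF02}
D.~N. Arnold, D.~Boffi, and R.~S. Falk.
Approximation by quadrilateral finite elements.
{\em Math. Comp.}, 71:909--922, 2002.

\bibitem{BP79}
M.~Bercovier and O.~Pironneau.
Error estimates for finite element method solution of the Stokes problem in the
primitive variables.
{\em Numer. Math.}, 33:211--224, 1979.

\bibitem{BG98}
C.~Bernardi and V.~Girault.
A local regularization operator for triangular and quadrilateral finite elements.
{\em SIAM J. Numer. Anal.}, 35:1893--1916, 1998.

\bibitem{Boffi94}
D.~Boffi.
Stability of higher order triangular Hood-Taylor methods for the stationary
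Stokes equations.
{\em Math. Models Methods Appl. Sci.}, 4:223--235, 1994.

\bibitem{BF91}
F.~Brezzi and R.~S. Falk.
Stability of higher-order Hood-Taylor methods.
{\em SIAM J. Numer. Anal.}, 28:581--590, 1991.

\bibitem{CS22}
C.~Carstensen and S.~A. Sauter.
Crouzeix-Raviart triangular elements are inf-sup stable.
{\em Math. Comp.}, 91:2041--2057, 2022. arXiv:2105.14987.

\bibitem{CF89}
M.~Crouzeix and R.~S. Falk.
Nonconforming finite elements for the Stokes problem.
{\em Math. Comp.}, 52:437--456, 1989.

\bibitem{GR86}
V.~Girault and P.-A. Raviart.
{\em Finite Element Methods for Navier-Stokes Equations}.
Springer, Berlin, 1986.

\bibitem{Hig01}
Y.~Higuchi.
Combinatorial curvature for planar graphs.
{\em J. Graph Theory}, 38:220--229, 2001.

\bibitem{HT74}
P.~Hood and C.~Taylor.
Navier-Stokes equations using mixed interpolation.
In {\em Finite Element Methods in Flow Problems}, pages 121--132. UAH Press,
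Huntsville, 1974.

\bibitem{Ste84}
R.~Stenberg.
Analysis of mixed finite element methods for the Stokes problem: a unified
approach.
{\em Math. Comp.}, 42:9--23, 1984.

\bibitem{Ste90}
R.~Stenberg.
Error analysis of some finite element methods for the Stokes problem.
{\em Math. Comp.}, 54:495--508, 1990.

\bibitem{TH73}
C.~Taylor and P.~Hood.
A numerical solution of the Navier-Stokes equations using the finite element
technique.
{\em Comput. \& Fluids}, 1:73--100, 1973.

\bibitem{Ver84}
R.~Verf\"urth.
Error estimates for a mixed finite element approximation of the Stokes equations.
{\em RAIRO Anal. Num\'er.}, 18:175--182, 1984.

\bibitem{Zul22}
W.~Zulehner.
A short note on inf-sup conditions for the Taylor-Hood family $Q_k$--$Q_{k-1}$.
arXiv:2205.14223, 2022.

\end{thebibliography}
\end{document}
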